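\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,dsfont}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\sF}{\mathscr F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\T}{\mathbb T}
\newcommand{\U}{\mathbb U}
\newcommand{\id}{\mathds 1}
\newcommand{\dG}{\mathrm d\Gamma}
\newcommand{\h}[1]{\mathfrak h_{#1}}
\newcommand{\scp}[2]{\langle #1,#2\rangle}
\newcommand{\ev}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

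\begin{document}

\title[Renormalized Bogoliubov theory: a short proof]{A short proof of renormalized Bogoliubov theory for the Nelson model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Falconi, Lampart, Leopold and Mitrouskas proved that the mean-field dynamics of $N$ bosons in the renormalized Nelson model is described by the Schr\"odinger--Klein--Gordon equations and, in norm, by a renormalized Bogoliubov evolution. We give a short proof of their three main theorems, under the same hypotheses and with the same rates. It uses no dressed effective dynamics. We work with the undressed Hamiltonian at a cutoff $\Lambda\sim N^6$, where the ultraviolet singularity enters the energy estimates only as an additive term $\ln\Lambda$. The renormalized Bogoliubov evolution then needs no separate construction: the Bogoliubov evolutions for two cutoffs approximate the same many-body evolution, and therefore each other.
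\end{abstract}

\maketitle

\section{Introduction and main results}

The Nelson model \cite{Nel} couples non-relativistic particles linearly to a quantized scalar field. Its Hamiltonian exists only after a divergent self-energy has been subtracted. For $N\gg1$ bosons and coupling constant $N^{-1/2}$, the dynamics was analyzed in \cite{FLLM}. That work derives the Schr\"odinger--Klein--Gordon (SKG) equations with a rate, renormalizes the Bogoliubov evolution of the fluctuations, and approximates the many-body state in norm.

The proof in \cite{FLLM} applies a dressing transformation, develops mean-field and Bogoliubov theory both for the dressed Hamiltonian and for the transformation itself, and then shows that the resulting effective flows fit together. We show that these steps can be avoided. The three results follow from one energy estimate and one comparison of generators, both for the undressed model with a cutoff.

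\subsection{The Nelson Hamiltonian}
Let $\cF$ be the bosonic Fock space over $L^2(\R^3)$ and $\cH_N=\bigotimes^N_{\rm sym}L^2(\R^3)\otimes\cF$. With $a,a^*$ the annihilation and creation operators of the field, put
\begin{gather*}
\omega(k)=\sqrt{k^2+1},\qquad G_x(k)=\omega(k)^{-1/2}e^{-ikx},\qquad G_x^\Lambda=\id_{|k|\le\Lambda}G_x,\\
H_f=\dG_a(\omega),\qquad \hat\Phi(f)=a^*(f)+a(f),\qquad W(f)=e^{a^*(f)-a(f)}.
\end{gather*}
The Hamiltonian with cutoff $\Lambda$ and the self-energy are
\[
H_N^\Lambda=\sum_{j=1}^N\big(-\Delta_j+N^{-1/2}\hat\Phi(G^\Lambda_{x_j})\big)+H_f,
\qquad E^\Lambda=\int_{|k|\le\Lambda}\frac{dk}{\omega(k)(k^2+\omega(k))}.
\]
The renormalized Hamiltonian $H_N$ is the strong resolvent limit of $H_N^\Lambda+E^\Lambda$ as $\Lambda\to\infty$. Its existence \cite{Nel,GW} is reproved along with Lemma~\ref{lem:nelson}.

\subsection{Main results}
Let $\h s$ be the space with norm $\|\omega^s\alpha\|_{L^2}$, and let $\phi_\alpha(x)=2\Re\scp{G_x}{\alpha}$. Throughout the paper we fix
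\[
(u,\alpha)\in H^3(\R^3)\oplus\h{5/2},\qquad \|u\|_{L^2}=1,
\]
and denote by $(u_t,\alpha_t)$ the solution with this initial datum of the SKG equations
\begin{equation}\label{eq:SKG}
i\dot u_t=h_tu_t,\qquad i\dot\alpha_t=\omega\alpha_t+\sigma_t,
\end{equation}
where
\[
h_t=-\Delta+\phi_{\alpha_t}-\mu_t,\qquad \mu_t=\tfrac12\scp{u_t}{\phi_{\alpha_t}u_t},\qquad \sigma_t=\int dx\,|u_t(x)|^2G_x.
\]
The energy is $\mathcal E=\scp{u}{(-\Delta+\phi_\alpha)u}+\scp{\alpha}{\omega\alpha}$. We set $p_t=|u_t\rangle\langle u_t|$, $q_t=1-p_t$, $W_t=W(\sqrt N\alpha_t)$ and
\[
\rho(t)=\|u_t\|_{H^3}+\|\alpha_t\|_{\h{3/2}},\qquad r(t)=1+\Big|\int_0^t\rho(s)\,ds\Big|.
\]

\noindent\textbf{Mean-field approximation.} With $\cN_a$ the number operator of the field, the fraction of excitations in $\Psi\in\cH_N$ is
\[
\beta_t[\Psi]=\|(q_t)_1\Psi\|^2+N^{-1}\|\cN_a^{1/2}W_t^*\Psi\|^2 .
\]

\begin{theorem}\label{thm:mf}
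There is $C>0$ such that for all $N\ge1$, $t\in\R$ and normalized $\Psi_N$ in the form domain of $H_N$,
\[
\beta_t[e^{-itH_N}\Psi_N]\le e^{Cr(t)}\Big(\big|N^{-1}\scp{\Psi_N}{H_N\Psi_N}-\mathcal E\big|+\big(\beta_0[\Psi_N]+N^{-1}\big)^{1/2}\Big).
\]
\end{theorem}

\noindent\textbf{Bogoliubov approximation.} Fluctuations are described on $\sF=\cF\otimes\cF$. The first factor carries the particle operators $b,b^*,\cN_b$, and the second is the field. We write
\[
\cN=\cN_b+\cN_a,\qquad \T=\dG_b(1-\Delta)+H_f,\qquad c^*(f_1\oplus f_2)=b^*(f_1)+a^*(f_2).
\]
Let $\cF_{\perp u_t}$ be the Fock space over $\{u_t\}^\perp$. A vector $\chi\in\cF_{\perp u_t}\otimes\cF$, with components $\chi^{(k)}$ in the sectors $\cN_b=k$, determines the many-body state
\begin{equation}\label{eq:X}
X_t^*\chi=W_t\sum_{k=0}^Nu_t^{\otimes(N-k)}\otimes_{\rm s}\chi^{(k)}
:=W_t\sum_{k=0}^N\frac{b^*(u_t)^{N-k}}{\sqrt{(N-k)!}}\chi^{(k)} .
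\end{equation}
Let $\U^\Lambda(t)$ be the propagator, with initial time $0$, of the Nelson--Bogoliubov Hamiltonian
\begin{multline}\label{eq:Bog}
\mathbb H^\Lambda(t)=\dG_b(h_t)+H_f\\
+\Big(\int dx\,dk\,\Big[\big(q_tG^\Lambda_{(\cdot)}(k)u_t\big)(x)\,a_k^*+\big(q_t\overline{G^\Lambda_{(\cdot)}(k)}u_t\big)(x)\,a_k\Big]b_x^*+\text{h.c.}\Big).
\end{multline}
A unitary $\U$ on $\sF$ is a Bogoliubov transformation if there are bounded linear maps $\mathfrak u,\mathfrak v$ on $L^2\oplus L^2$ with
\begin{equation}\label{eq:uv}
\U^*c^*(f)\U=c^*(\mathfrak uf)+c(\mathfrak v\bar f)\qquad\text{for all }f.
\end{equation}

\begin{theorem}\label{thm:ren}
For every $t\in\R$, the operators $e^{-itE^\Lambda}\U^\Lambda(t)$ have a strong limit $\U(t)$ as $\Lambda\to\infty$. Moreover,
\begin{itemize}
\item[(i)] $\U(t)$ is unitary and strongly continuous in $t$;
\item[(ii)] $\U(t)(\cF_{\perp u}\otimes\cF)\subseteq\cF_{\perp u_t}\otimes\cF$;
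\item[(iii)] $\U(t)$ is a Bogoliubov transformation.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:norm}
Let $\delta(\chi)=\scp{\chi}{(1+\cN^2+\T)\chi}$, a quadratic form with dense domain in $\cF_{\perp u}\otimes\cF$. There is $C>0$ such that for all $N\ge1$, $t\in\R$ and $\chi\in\cF_{\perp u}\otimes\cF$,
\[
\big\|e^{-itH_N}X_0^*\chi-X_t^*\U(t)\chi\big\|\le e^{Cr(t)}\,\delta(\chi)^{1/2}\,\frac{\sqrt{\ln(2N)}}{N^{1/4}} .
\]
\end{theorem}

\begin{remark}
These statements imply Theorems 1.1, 1.4 and 1.5 of \cite{FLLM} (arXiv numbering). The exponent there is $R(t)=1+\int(\|u_s\|_{H^3}^{10}+\|\alpha_s\|_{\h{5/2}}^{10})ds$, with the integral understood between the times $0$ and $t$, and $r(t)\le3R(t)$. The factor $\sqrt{\ln N}$ there is meant for $N\ge2$, where $\ln(2N)\le2\ln N$.

The norm approximation in \cite{FLLM} asserts the existence of a densely defined form $\delta\ge1$. The one constructed there involves a dressing transformation and $\cN^3$. Ours is a different, explicit choice, and we do not compare the two domains. By density, either choice gives convergence for every $\chi\in\cF_{\perp u}\otimes\cF$.
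\end{remark}

\subsection{Comparison with the literature}
The SKG equations were first derived from the renormalized model in \cite{AF}, without a rate. To our knowledge, \cite{FLLM} contains the only previous proof of the theorems above. We use none of its lemmas. Bogoliubov theory at fixed cutoff was developed in \cite{FLMP}.

Our tools are known. The excitation map is from \cite{LNSS}, the energy method for fluctuations from \cite{LNS}, and the commutator bound from Lieb and Yamazaki \cite{LY}. Leopold \cite{Leo} combined these three for the Fr\"ohlich model, which needs no renormalization, and our estimates follow his scheme. Lemma~\ref{lem:nelson} is Nelson's construction \cite{Nel,GW} with the constants tracked. Dressing transformations whose lower cutoff grows with the scaling parameter appear in \cite{CM,BM}, for other limits of the Nelson model. The first bound in Lemma~\ref{lem:moments} is a case of \cite[Lem.~4.4]{BPPS}, and the weak limit argument for Theorem~\ref{thm:ren}(iii) is that of \cite[App.~B]{FLLM}. What we add is the reduction described next.

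\subsection{Outline of the proofs}
\textbf{General idea.} For $\Lambda\sim N^6$, the evolutions generated by $H_N$ and $H_N^\Lambda+E^\Lambda$ differ by a negligible amount. This is the only place where a dressing transformation is needed.

\smallskip
\noindent\textbf{Mean-field approximation.} The undressed interaction is not form bounded uniformly in $\Lambda$. It fails to be so only by an \emph{additive} term:
\[
\pm(\text{interaction})\le\varepsilon\T+C_\varepsilon(\cN_b+\ln\Lambda).
\]
The logarithm therefore stays out of the exponent in Gr\"onwall's inequality, and the energy of the fluctuations grows at most like $e^{Cr(t)}\ln N$. This proves Theorem~\ref{thm:mf} in Section~\ref{sec:mf}.

\smallskip
\noindent\textbf{Bogoliubov approximation and renormalization.} In Section~\ref{sec:bog} we compare $e^{-itH_N}$ with $e^{-itE^\Lambda}\U^\Lambda(t)$ for all $\Lambda$ in a window around $N^6$. Since $H_N$ does not depend on $\Lambda$, and $\U^\Lambda$ does not depend on $N$, this shows that $e^{-itE^\Lambda}\U^\Lambda(t)$ hardly varies across the window. Summing over dyadic $N$ proves Theorems~\ref{thm:ren} and~\ref{thm:norm} in Section~\ref{sec:ren}. The operator bounds are proved in Section~\ref{sec:est}.

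\section{Preliminaries}

\subsection{Notation}
Constants $C$ may depend on $(u,\alpha)$, but not on $N,\Lambda,t$. Since $r(t)\ge1+|t|$, constants and powers of $|t|$ can be absorbed into $e^{Cr(t)}$. We identify $\cH_N$ with the sector $\cN_b=N$ of $\sF$. Note that $\T\ge\cN$, so $\T\ge N$ on $\cH_N$. We write
\[
\ev{A}_\chi=\scp{\chi}{A\chi},\qquad \cQ=D(\T^{1/2}),\qquad \|\chi\|_+=\|(\T+1)^{1/2}\chi\|,
\]
and $\|A\|_\cQ$ for the best constant in $|\scp{\xi}{A\eta}|\le\|A\|_\cQ\|\xi\|_+\|\eta\|_+$.

A constant $\Lambda_0\ge e$ is fixed in Section~\ref{sec:est}. We set $\Lambda_N=\Lambda_0N^6$ and $L=\ln\Lambda$, and call $(N,\Lambda)$ \emph{admissible} if
\[
\Lambda_N\le\Lambda\le\Lambda_{2N}.
\]
In that case $1\le L\le C\ln(2N)$. Every $\Lambda\ge\Lambda_0$ belongs to an admissible pair. The restrictions of a function $f(k)$ to $|k|\le\Lambda$ and $|k|>\Lambda$ are denoted by $f^\le$ and $f^>$.

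We use the standard bounds $\|a(f)\chi\|\le\|\omega^{-1/2}f\|\|H_f^{1/2}\chi\|$ and
\begin{equation}\label{eq:field}
\begin{aligned}
\|\hat\Phi(f)\chi\|&\le2\|\omega^{-1/2}f\|\|H_f^{1/2}\chi\|+\|f\|\|\chi\|,\\
\|\hat\Phi(f)\chi\|&\le2\|f\|\|(\cN_a+1)^{1/2}\chi\| .
\end{aligned}
\end{equation}
For scalar or Hilbert space valued $f$, the H\"older and Sobolev inequalities give
\begin{equation}\label{eq:sob}
|\scp{f}{Vf}|\le C\|V\|_{L^2}\|f\|_{L^2}^{1/2}\|f\|_{H^1}^{3/2}.
\end{equation}

\subsection{The SKG equations}
The equations \eqref{eq:SKG} have a unique solution in $C(\R;H^3\oplus\h{5/2})$, and it conserves $\|u_t\|_{L^2}$ and $\mathcal E$; see \cite[Thm.~1.4]{Pecher} and \cite{Bach}.

\begin{lemma}\label{lem:SKG}
For all $t\in\R$,
\begin{align}
\|u_t\|_{H^1}+\|\alpha_t\|_{\h{1/2}}+\|\phi_{\alpha_t}\|_{H^1}+\|\sigma_t\|_{\h{1/2}}+|\mu_t|&\le C,\label{eq:skg1}\\
\|\dot u_t\|_{H^1}+\|\dot\alpha_t\|_{\h{1/2}}+\|\phi_{\dot\alpha_t}\|_{H^1}+\|\dot\sigma_t\|_{\h{1/2}}+|\dot\mu_t|&\le C\rho(t),\label{eq:skg2}\\
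\|\dot u_t\|_{L^2}+\|\dot\alpha_t\|_{L^2}&\le e^{Cr(t)}.\label{eq:skg3}
\end{align}
\end{lemma}

\begin{proof}
By Plancherel, $\|\phi_\alpha\|_{H^{s+1/2}}\le C\|\alpha\|_{\h s}$ and $\|\sigma_t\|_{\h{s+1/2}}\le C\||u_t|^2\|_{H^s}$. Hence $|\mu_t|\le\|\phi_{\alpha_t}\|_{L^6}\|u_t\|_{L^{12/5}}^2\le C\|\alpha_t\|_{\h{1/2}}\|u_t\|_{H^1}^{1/2}$, and conservation of energy gives \eqref{eq:skg1}. The bound \eqref{eq:skg2} follows from \eqref{eq:SKG}, $\|fg\|_{H^1}\le C\|f\|_{H^1}\|g\|_{H^2}$ and $\|fg\|_{L^2}\le C\|f\|_{H^1}\|g\|_{H^1}$. Finally, $\|(\phi_{\alpha_t}-\mu_t)u_t\|_{H^2}\le C\rho(t)\|u_t\|_{H^2}$ and $\|\sigma_t\|_{\h1}\le C\rho(t)$. By Duhamel's formula and Gr\"onwall's inequality, $\|u_t\|_{H^2}+\|\alpha_t\|_{\h1}\le e^{Cr(t)}$, which implies \eqref{eq:skg3}.
\end{proof}

\subsection{The excitation map}
Let $P=\id_{\cN_b\le N}$. Formula \eqref{eq:X} defines the inverse of a unitary map $X_t=X_{u_t}W_t^*$ from $\cH_N$ onto $P(\cF_{\perp u_t}\otimes\cF)$, where $X_{u_t}$ acts only on the particles \cite{LNSS}. It satisfies $N\beta_t[\Psi]=\ev{\cN}_{X_t\Psi}$.

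For $\chi\in\sF$ we regard $b\chi:x\mapsto b_x\chi$ and $u_t\chi:x\mapsto u_t(x)\chi$ as elements of $L^2(\R^3;\sF)$. Thus $\|b\chi\|=\|\cN_b^{1/2}\chi\|$ and $\|b\chi\|_{H^1}\le\|\T^{1/2}\chi\|$. Put
\[
\vartheta=[1-\cN_b/N]_+^{1/2},\qquad \mathsf b_t\chi=q_tb\chi+\sqrt N\,u_t\vartheta\chi .
\]
Let $O$ act on one particle and the field. Since $[b_x,b^*(u_t)]=u_t(x)$, we have the usual substitution rule
\begin{equation}\label{eq:rule}
\Big\langle X_{u_t}^*\xi,\sum_{j=1}^NO_jX_{u_t}^*\eta\Big\rangle=\scp{\mathsf b_t\xi}{O\,\mathsf b_t\eta},\qquad \xi,\eta\in\operatorname{Ran}X_t .
\end{equation}
The maps $X_t,X_t^*$ preserve $\cQ$ and $D(\T)$. By \eqref{eq:skg1} and $W_t^*a_kW_t=a_k+\sqrt N\alpha_t(k)$,
\begin{equation}\label{eq:XT}
\|\mathsf b_t\chi\|_{H^1}\le C\sqrt N\|\chi\|_+,\qquad \|X_t^*\chi\|_+\le C\sqrt N\|\chi\|_+ .
\end{equation}

\section{The mean-field approximation}\label{sec:mf}

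In this section and the next, $(N,\Lambda)$ is admissible.

\subsection{Removal of the cutoff}
We dress only the momenta above $\Lambda$:
\[
B_x=\frac{G_x^>}{k^2+\omega},\qquad U=W\Big(N^{-1/2}\sum_{j=1}^NB_{x_j}\Big),\qquad \tilde H=UH_NU^* .
\]
The following lemma is proved in Section~\ref{sec:nelson}.

\begin{lemma}\label{lem:nelson}
The form domain of $\tilde H$ is $\cQ\cap\cH_N$, and
\[
\tilde H=H_N^\Lambda+E^\Lambda+\cR,\qquad\|\cR\|_\cQ\le CN^{-3}.
\]
Both $\tilde H$ and $H_N^\Lambda$ lie between $\frac12\T-CN$ and $\frac32\T+CN$.
\end{lemma}

\begin{lemma}\label{lem:cutoff}
Let $\Psi\in\cQ\cap\cH_N$, $\tilde\Psi_t=e^{-it\tilde H}\Psi$ and $\Psi_t^\Lambda=e^{-it(H_N^\Lambda+E^\Lambda)}\Psi$. Then
\begin{align}
\|\tilde\Psi_t\|_++\|\Psi_t^\Lambda\|_+&\le C\|\Psi\|_+,\label{eq:cut1}\\
\|\tilde\Psi_t-\Psi^\Lambda_t\|+\|e^{-itH_N}\Psi-\Psi_t^\Lambda\|&\le C(1+|t|)N^{-3/2}\|\Psi\|_+.\label{eq:cut2}
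\end{align}
For normalized $\Psi\in D(\cN_a^{1/2})\cap\cH_N$ we also have
\begin{equation}\label{eq:cut3}
\beta_t[U^{\pm1}\Psi]\le C\big(\beta_t[\Psi]+N^{-1}\big).
\end{equation}
\end{lemma}

\begin{proof}
Conservation of energy and $\T\ge N$ give \eqref{eq:cut1}. Therefore
\[
\big|\tfrac d{dt}\|\tilde\Psi_t-\Psi_t^\Lambda\|^2\big|\le2|\scp{\tilde\Psi_t}{\cR\Psi_t^\Lambda}|\le CN^{-3}\|\Psi\|_+^2,
\]
which bounds the first term in \eqref{eq:cut2}. Since $\|B_x\|\le C\Lambda^{-1}$, the spectral theorem and \eqref{eq:field} give
\begin{equation}\label{eq:U-1}
\|(U^{\pm1}-1)\Psi\|\le C\sqrt N\Lambda^{-1}\|(\cN_a+1)^{1/2}\Psi\| .
\end{equation}
The second term in \eqref{eq:cut2} is then bounded by means of
\[
e^{-itH_N}\Psi-\tilde\Psi_t=U^*e^{-it\tilde H}(U-1)\Psi+(U^*-1)\tilde\Psi_t .
\]
For the particle part of \eqref{eq:cut3}, use \eqref{eq:U-1} and $\ev{\cN_a+1}_\Psi\le CN(1+\beta_t[\Psi])$. For the field part, write $\|\cN_a^{1/2}W_t^*\Psi\|^2=\int dk\,\|(a_k-\sqrt N\alpha_t(k))\Psi\|^2$ and note that $U^{\pm1}$ shifts $a_k$ by a function of $L^2$-norm at most $C\sqrt N\Lambda^{-1}$.
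\end{proof}

\subsection{Fluctuations of the cutoff dynamics}
The Weyl operators satisfy
\[
i\dot W_t^*W_t=-\sqrt N\hat\Phi(i\dot\alpha_t)-N\Re\scp{\alpha_t}{i\dot\alpha_t}.
\]
With \eqref{eq:SKG} and $\Re\scp{\alpha_t}{\sigma_t}=\mu_t$, this gives
\begin{multline}\label{eq:weyl}
W_t^*H_N^\Lambda W_t+i\dot W_t^*W_t\\
=\sum_j(h_t)_j+H_f+\sum_j\big(N^{-1/2}\hat\Phi(G^\Lambda_{x_j})-\phi_{\alpha_t^>}(x_j)\big)-\sqrt N\hat\Phi(\sigma_t).
\end{multline}
If $\Upsilon_t$ is the propagator of $h_t$, then $X_{u_t}=\Gamma(\Upsilon_t)X_u(\Upsilon_t^*)^{\otimes N}$, and so
\[
i\dot X_{u_t}=\dG_b(h_t)X_{u_t}-X_{u_t}\sum_j(h_t)_j .
\]
We apply \eqref{eq:rule} to the interaction in \eqref{eq:weyl}. Let $\Phi$ denote multiplication by $\hat\Phi(G_x^\Lambda)$ on $L^2(\R^3;\sF)$. For a bounded function $w$ of $\cN_b$, define symmetric operators by
\begin{align*}
\ev{\mathbb K_t[w]}_\chi&=2\Re\scp{q_tb\chi}{\Phi\,u_tw\chi},\\
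\ev{\mathbb V_t}_\chi&=N^{-1/2}\scp{q_tb\chi}{\Phi\,q_tb\chi}-N^{-1/2}\ev{\cN_b\hat\Phi(\sigma_t^\le)}_\chi,\\
\ev{\mathbb S_t}_\chi&=-\scp{\mathsf b_t\chi}{\phi_{\alpha_t^>}\mathsf b_t\chi}-\sqrt N\ev{\hat\Phi(\sigma_t^>)}_\chi .
\end{align*}
The operators $\mathbb K_t[\vartheta]$, $P\mathbb V_tP$ and $P\mathbb S_tP$ leave $\operatorname{Ran}X_t$ invariant. Hence, for $\Psi\in D(\T)\cap\cH_N$, the vector $\chi(t)=X_te^{-itH_N^\Lambda}\Psi$ belongs to $C(\R;D(\T))\cap C^1(\R;\sF)$ and solves $i\dot\chi=\mathbb G(t)\chi$, where
\[
\mathbb G(t)=\dG_b(h_t)+H_f+\mathbb K_t[\vartheta]+P(\mathbb V_t+\mathbb S_t)P .
\]
In the same notation, \eqref{eq:Bog} reads $\mathbb H^\Lambda(t)=\dG_b(h_t)+H_f+\mathbb K_t[1]$. For fixed $N$ and $\Lambda$, both operators differ from $\T$ by an $(\cN+1)$-bounded operator that is $C^1$ in $t$. Here we use that $\phi_{\alpha_t}$ and $\phi_{\alpha_t^>}$ belong to $C^1(\R;L^\infty)$. The next bounds are proved in Section~\ref{sec:gen}.

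\begin{lemma}\label{lem:gen}
For $\mathbb A\in\{\mathbb G,\mathbb H^\Lambda\}$,
\begin{align}
\pm(\mathbb A(t)-\T)&\le\tfrac12\T+C(\cN_b+L),\label{eq:gen1}\\
\pm i[\mathbb A(t),\cN_b]&\le C(\T+L),\label{eq:gen2}\\
\pm\dot{\mathbb A}(t)&\le C\rho(t)(\T+L).\label{eq:gen3}
\end{align}
\end{lemma}

By \eqref{eq:gen1} we can fix $C_0$ such that $\mathbb A^\sharp(t)=\mathbb A(t)+C_0(\cN_b+L)$ satisfies
\begin{equation}\label{eq:coercive}
\tfrac12(\T+L)\le\mathbb A^\sharp(t)\le C(\T+L).
\end{equation}

\begin{proposition}\label{prop:energy}
Let $\mathbb A\in\{\mathbb G,\mathbb H^\Lambda\}$, and let $\chi\in C(\R;D(\T))\cap C^1(\R;\sF)$ solve $i\dot\chi=\mathbb A(t)\chi$. Then
\[
\ev{\mathbb A^\sharp(t)}_{\chi(t)}\le e^{Cr(t)}\ev{\mathbb A^\sharp(0)}_{\chi(0)},\qquad
\|\chi(t)\|_+\le e^{Cr(t)}\sqrt L\,\|\chi(0)\|_+ .
\]
\end{proposition}

\begin{proof}
Taking difference quotients and using the symmetry of $\mathbb A^\sharp$, we find
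\[
\tfrac d{dt}\ev{\mathbb A^\sharp}_\chi=\ev{\dot{\mathbb A}}_\chi+2\Re\scp{\dot\chi}{\mathbb A^\sharp\chi}
=\ev{\dot{\mathbb A}+iC_0[\mathbb A,\cN_b]}_\chi .
\]
By \eqref{eq:gen2}--\eqref{eq:coercive}, this is bounded in modulus by $C\rho(t)\ev{\mathbb A^\sharp}_\chi$. Gr\"onwall's inequality gives the first bound, and \eqref{eq:coercive} then gives the second.
\end{proof}

By density, both bounds extend to $\chi(t)=X_te^{-itH_N^\Lambda}\Psi$ with $\Psi\in\cQ\cap\cH_N$.

\subsection{Proof of Theorem \ref{thm:mf}}
For normalized $\Theta\in\cQ\cap\cH_N$ put $I_t(\Theta)=\ev{\mathbb G^\sharp(t)}_{X_t\Theta}$. This is the expectation in $W_t^*\Theta$ of \eqref{eq:weyl}, with $h_t$ replaced by $q_th_tq_t$, plus $C_0\ev{\sum_j(q_t)_j+L}_\Theta$. Since $\scp{u_t}{h_tu_t}+\Re\scp{\alpha_t}{i\dot\alpha_t}=\mathcal E$, we obtain
\begin{equation}\label{eq:rel}
I_t(\Theta)=\ev{H_N^\Lambda}_\Theta-N\mathcal E+C_0L+\ev{\ell_t}_\Theta,
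\end{equation}
where
\[
\ell_t=\sum_j\Big(\big(\scp{u_t}{h_tu_t}+C_0\big)q_t-p_th_tq_t-q_th_tp_t\Big)_j-\sqrt N\,W_t\hat\Phi(i\dot\alpha_t)W_t^* .
\]
By \eqref{eq:skg3}, \eqref{eq:field} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:ell}
\|\ell_t\Theta\|\le e^{Cr(t)}\sqrt N\|\Theta\|_+,\qquad|\ev{\ell_0}_\Theta|\le CN\beta_0[\Theta]^{1/2}.
\end{equation}

Take $\Lambda=\Lambda_N$ and $\Psi=U\Psi_N\in\cQ$, and let $\tilde\Psi_t,\Psi_t^\Lambda$ be as in Lemma~\ref{lem:cutoff}. Proposition~\ref{prop:energy} gives $I_t(\Psi_t^\Lambda)\le e^{Cr(t)}I_0(\Psi)$. To transfer this to $\tilde\Psi_t$, we use \eqref{eq:rel} and conservation of energy for both evolutions:
\[
I_t(\tilde\Psi_t)-I_t(\Psi_t^\Lambda)=\ev{\cR}_\Psi-\ev{\cR}_{\tilde\Psi_t}+\ev{\ell_t}_{\tilde\Psi_t}-\ev{\ell_t}_{\Psi_t^\Lambda}.
\]
By Lemmas~\ref{lem:nelson} and~\ref{lem:cutoff} and \eqref{eq:ell}, the right side is at most $e^{Cr(t)}N^{-1}\|\Psi\|_+^2$. By \eqref{eq:XT} and \eqref{eq:coercive}, $N^{-1}\|\Psi\|_+^2\le CI_0(\Psi)$. Therefore
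\begin{equation}\label{eq:betaI}
N\beta_t[\tilde\Psi_t]\le2I_t(\tilde\Psi_t)\le e^{Cr(t)}I_0(\Psi).
\end{equation}

Let $d=|N^{-1}\ev{H_N}_{\Psi_N}-\mathcal E|$. Lemma~\ref{lem:nelson} gives $\|\Psi\|_+^2\le CN(d+1)$, and hence
\[
\ev{H_N^\Lambda}_\Psi=\ev{H_N}_{\Psi_N}-E^\Lambda-\ev{\cR}_\Psi\le N\mathcal E+Nd+C(d+1).
\]
By \eqref{eq:rel} and \eqref{eq:ell},
\[
N^{-1}I_0(\Psi)\le C\big(d+\beta_0[\Psi]^{1/2}+L/N\big),
\]
and $L/N\le CN^{-1/2}$. We insert this into \eqref{eq:betaI} and apply \eqref{eq:cut3} to $\Psi=U\Psi_N$ and to $e^{-itH_N}\Psi_N=U^*\tilde\Psi_t$. This proves the theorem.\qed

\section{Bogoliubov theory and the norm approximation}\label{sec:bog}

\subsection{The Bogoliubov evolution with cutoff}
We first recall the standard properties of $\U^\Lambda$ at fixed $\Lambda$; compare \cite{FLMP,BPPS}.

\begin{lemma}\label{lem:bog}
The propagator $\U^\Lambda(t)$ exists, and for $\chi\in D(\T)$ the solution $\U^\Lambda(\cdot)\chi$ lies in $C(\R;D(\T))\cap C^1(\R;\sF)$. Each $\U^\Lambda(t)$ is a Bogoliubov transformation, and
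\begin{equation}\label{eq:decouple}
\U^\Lambda(t)b(u)=b(u_t)\U^\Lambda(t),\qquad\U^\Lambda(t)b^*(u)=b^*(u_t)\U^\Lambda(t).
\end{equation}
In particular, $\U^\Lambda(t)$ maps $\cF_{\perp u}\otimes\cF=\ker b(u)$ onto $\cF_{\perp u_t}\otimes\cF$.
\end{lemma}

\begin{proof}
By Kato's theorem \cite[Thm.~X.70]{RS}, a $C^1$ family of semibounded self-adjoint operators with a common domain has a unique unitary propagator, with the stated regularity on that domain. On a compact time interval and for $m$ large, the operators $e^{-imt\cN}\mathbb H^\Lambda(t)e^{imt\cN}+m\cN$ form such a family on $D(\T)$, by the Kato--Rellich theorem. Multiplying their propagator by $e^{imt\cN}$ gives $\U^\Lambda(t)$.

Write $\T=\dG(T)$ with $T=(1-\Delta)\oplus\omega$. Then $[\mathbb H^\Lambda(t),c^*(f)]=c^*(\mathfrak a_tf)+c(\mathfrak k_t\bar f)$, where $\mathfrak a_t-T$ and $\mathfrak k_t$ are bounded on $L^2\oplus L^2$ and on $D(T)$, continuously in $t$. The equation $i\dot f_t=\mathfrak a_tf_t-\mathfrak k_t\bar f_t$ thus defines a bounded, invertible, real-linear flow on both spaces. Differentiating matrix elements between vectors in $D(\T)$ shows that
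\[
\U^\Lambda(t)^*\big(c(f_t)+c^*(f_t)\big)\U^\Lambda(t)=c(f_0)+c^*(f_0).
\]
Splitting the map $f_t\mapsto f_0$ into its linear and antilinear parts gives \eqref{eq:uv}. Since $q_tu_t=0$, the functions $u_t\oplus0$ and $iu_t\oplus0$ are solutions, which gives \eqref{eq:decouple}.
\end{proof}

Let $\Omega$ be the vacuum of $\sF$. By Proposition~\ref{prop:energy},
\begin{equation}\label{eq:nu}
\nu_\Lambda(t):=\sup_{s\text{ between }0\text{ and }t}\ev{\cN+1}_{\U^\Lambda(s)\Omega}\le e^{Cr(t)}L .
\end{equation}
The factor $L$ will be removed in Section~\ref{sec:ren}. This one quantity controls the higher moments that we need.

\begin{lemma}\label{lem:moments}
With $\U=\U^\Lambda(t)$ and $\nu=\nu_\Lambda(t)$,
\begin{align}
\|(\cN+1)\U\chi\|&\le C\nu\|(\cN+1)\chi\|,\label{eq:M1}\\
\|(\cN+1)\U\chi\|_+&\le e^{Cr(t)}\nu\sqrt L\,\|(\cN+1)\chi\|_+ .\label{eq:M2}
\end{align}
\end{lemma}

\begin{proof}
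We may assume that $\chi\in D(\T)$ has finitely many components $\chi_n=\id_{\cN=n}\chi$. Let $(e_i)\subset D(T)$ be an orthonormal basis of $L^2\oplus L^2$. By \eqref{eq:uv}, $\U^*c(f)\U=c(\mathfrak uf)+c^*(\mathfrak v\bar f)$. Applying this to $\Omega$ and using the canonical commutation relations, we get
\begin{equation}\label{eq:uvbound}
\|\mathfrak v\|_{\rm HS}^2=\ev{\cN}_{\U\Omega}\le\nu-1,\qquad\|\mathfrak u\|^2\le1+\|\mathfrak v\|^2\le\nu .
\end{equation}
Consequently,
\begin{equation}\label{eq:M0}
\ev{\cN+1}_{\U\chi}=\|\chi\|^2+\sum_i\|(c(\mathfrak ue_i)+c^*(\mathfrak v\bar e_i))\chi\|^2\le5\nu\ev{\cN+1}_\chi .
\end{equation}
Now suppose that $\U^*(\cN+1)^{k}\U\le\gamma(\cN+1)^{k}$ for some $k$ and $\gamma$. Let $O\in\{1,T\}$ and $d_i=\U^*c(O^{1/2}e_i)\U$. Each $d_i$ changes $\cN$ by $\pm1$, so
\begin{align*}
\ev{\cN^k\dG(O)}_{\U\chi}&=\sum_i\|(\cN+1)^{k/2}\U d_i\chi\|^2\le\gamma\sum_i\|(\cN+1)^{k/2}d_i\chi\|^2\\
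&\le2\gamma\sum_{i,n}(n+2)^k\|d_i\chi_n\|^2=2\gamma\sum_n(n+2)^k\ev{\dG(O)}_{\U\chi_n}.
\end{align*}
For $k=1$ and $O=1$, this and \eqref{eq:M0} give \eqref{eq:M1}. For $k=2$ and $O=T$, we use \eqref{eq:M1} and the bound $\ev{\T}_{\U\chi_n}\le e^{Cr(t)}L\|\chi_n\|_+^2$ from Proposition~\ref{prop:energy}, and obtain \eqref{eq:M2}.
\end{proof}

\subsection{Norm approximation with cutoff}
The following comparison of the two generators is proved in Section~\ref{sec:gen}.

\begin{lemma}\label{lem:diff}
For all $\xi,\eta\in D(\T)$,
\begin{multline*}
|\scp{\xi}{(\mathbb G(t)-\mathbb H^\Lambda(t))\eta}|\\
\le C\sqrt{L/N}\,\big(\|\xi\|_+\|(\cN+1)\eta\|+\|\xi\|\,\|(\cN+1)\eta\|_+\big)+CN^{-2}\|\xi\|_+\|\eta\|_+ .
\end{multline*}
\end{lemma}

\begin{proposition}\label{prop:norm}
For all admissible $(N,\Lambda)$ and $\chi\in\cF_{\perp u}\otimes\cF$,
\[
\big\|X_te^{-itH_N}X_0^*\chi-e^{-itE^\Lambda}\U^\Lambda(t)\chi\big\|\le e^{Cr(t)}\nu_\Lambda(t)\,\delta(\chi)^{1/2}\sqrt L\,N^{-1/4}.
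\]
\end{proposition}

\begin{proof}
Let $M=N^{1/4}L^{-1/2}\le N$. The part $\id_{\cN>M}\chi$ contributes at most $2M^{-1}\|\cN\chi\|$, which is within the claimed bound. We may thus assume $\chi=\id_{\cN\le M}\chi$ and, by density, $\chi\in D(\T)$. By \eqref{eq:cut2} and \eqref{eq:XT}, replacing $H_N$ by $H_N^\Lambda+E^\Lambda$ costs at most $C(1+|t|)N^{-1}\|\chi\|_+$.

It remains to estimate $\xi=X_te^{-itH_N^\Lambda}X_0^*\chi-\eta$, where $\eta=\U^\Lambda(t)\chi$. We have $\xi(0)=0$ and $i\dot\xi=\mathbb G\xi+(\mathbb G-\mathbb H^\Lambda)\eta$. With $\nu=\nu_\Lambda(t)$ and $\delta=\delta(\chi)$, Proposition~\ref{prop:energy} and Lemma~\ref{lem:moments} give
\begin{gather*}
\|\xi\|_++\|\eta\|_+\le e^{Cr(t)}\sqrt{L\delta},\qquad\|(\cN+1)\eta\|\le C\nu\sqrt\delta,\\
\|(\cN+1)\eta\|_+\le e^{Cr(t)}\nu(M+1)\sqrt{L\delta}.
\end{gather*}
Hence, by Lemma~\ref{lem:diff} and Young's inequality,
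\[
\big|\tfrac d{dt}\|\xi\|^2\big|\le2|\scp{\xi}{(\mathbb G-\mathbb H^\Lambda)\eta}|
\le\|\xi\|^2+e^{Cr(t)}\nu^2\delta\Big(\frac L{\sqrt N}+\frac{(M+1)^2L^2}N\Big).
\]
The last bracket is at most $CLN^{-1/2}$, and Gr\"onwall's inequality completes the proof.
\end{proof}

\section{Renormalization of the Nelson--Bogoliubov evolution}\label{sec:ren}

\begin{proof}[Proof of Theorems \ref{thm:ren} and \ref{thm:norm}]
Write $\tilde\U^\Lambda=e^{-itE^\Lambda}\U^\Lambda(t)$. The many-body term in Proposition~\ref{prop:norm} does not depend on $\Lambda$. So for $\Lambda_N\le\Lambda\le\Lambda_{2N}$ and $\chi\in\cF_{\perp u}\otimes\cF$, the triangle inequality gives
\begin{equation}\label{eq:window}
\|(\tilde\U^\Lambda-\tilde\U^{\Lambda_N})\chi\|\le e^{Cr(t)}\big(\nu_\Lambda(t)+\nu_{\Lambda_N}(t)\big)\,\delta(\chi)^{1/2}\frac{\sqrt{\ln(2N)}}{N^{1/4}} .
\end{equation}

\noindent\emph{A uniform bound on $\nu_\Lambda$.} Let $\zeta=(\tilde\U^\Lambda-\tilde\U^{\Lambda_N})\Omega$. By \eqref{eq:window}, \eqref{eq:nu} and \eqref{eq:M1},
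\[
\|\cN^{1/2}\zeta\|^2\le\|\zeta\|\,\|\cN\zeta\|\le e^{Cr(t)}(\ln(2N))^{5/2}N^{-1/4}.
\]
The square roots of these bounds are summable over $N=1,2,4,\dots$, and the corresponding windows cover $[\Lambda_0,\infty)$. Starting from \eqref{eq:nu} for $\Lambda=\Lambda_0$, we conclude that
\begin{equation}\label{eq:nuunif}
\sup_{\Lambda\ge\Lambda_0}\nu_\Lambda(t)\le e^{Cr(t)} .
\end{equation}

\noindent\emph{Existence of the limit.} Insert \eqref{eq:nuunif} into \eqref{eq:window} and sum over the windows of $N,2N,4N,\dots$. This gives
\begin{equation}\label{eq:cauchy}
\sup_{\Lambda\ge\Lambda_N}\|(\tilde\U^\Lambda-\tilde\U^{\Lambda_N})\chi\|\le e^{Cr(t)}\delta(\chi)^{1/2}\frac{\sqrt{\ln(2N)}}{N^{1/4}} .
\end{equation}
The domain of $\delta$ is dense in $\cF_{\perp u}\otimes\cF$, because $q_0H^2$ is dense in $\{u\}^\perp$. So $\tilde\U^\Lambda\chi$ converges for every $\chi$ in this space, locally uniformly in $t$. For such $\chi$, \eqref{eq:decouple} gives
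\[
\|(\tilde\U^\Lambda-\tilde\U^{\Lambda'})b^*(u)^n\chi\|=\sqrt{n!}\,\|(\tilde\U^\Lambda-\tilde\U^{\Lambda'})\chi\| .
\]
The vectors $b^*(u)^n\chi$ span a dense subspace of $\sF$. Hence the strong limit $\U(t)$ exists on all of $\sF$ and is strongly continuous in $t$.

\smallskip
\noindent\emph{Properties of the limit.} The adjoint $(\tilde\U^\Lambda)^*$ is the analogous operator for the initial datum $(u_t,\alpha_t)$ and the time $-t$. It therefore converges strongly as well, so $\U(t)$ is unitary. Property (ii) is inherited from Lemma~\ref{lem:bog}.

For (iii), fix $t$. The maps $\mathfrak u^\Lambda,\mathfrak v^\Lambda$ associated with $\tilde\U^\Lambda$ are uniformly bounded, by \eqref{eq:uvbound} and \eqref{eq:nuunif}. Along a sequence $\Lambda\to\infty$ they converge weakly to bounded maps $\mathfrak u,\mathfrak v$. For $\chi\in D(\cN)$, the vectors $\tilde\U^\Lambda\chi$ are bounded in $D(\cN)$ by \eqref{eq:M1}, and so they converge in $D(\cN^{1/2})$. We can thus pass to the limit in the matrix elements of \eqref{eq:uv} between vectors in $D(\cN)$. This proves Theorem~\ref{thm:ren}.

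\smallskip
\noindent\emph{The norm approximation.} Since $X_t^*X_t=1$ and $\|X_t^*\|\le1$, the left side in Theorem~\ref{thm:norm} is at most
\[
\|X_te^{-itH_N}X_0^*\chi-\tilde\U^{\Lambda_N}\chi\|+\|(\tilde\U^{\Lambda_N}-\U(t))\chi\| .
\]
The first term is bounded by Proposition~\ref{prop:norm} and \eqref{eq:nuunif}, and the second by \eqref{eq:cauchy}.
\end{proof}

\section{Estimates for the generators}\label{sec:est}

This section uses only the definitions and the results of Section~2. We impose two lower bounds on $\Lambda_0$, after \eqref{eq:R} and \eqref{eq:S}. The constants that precede these choices do not depend on $\Lambda_0$.

\subsection{The commutator bound}
For $\kappa\ge1$ put $J_x=\id_{|k|\le\kappa}G_x^\Lambda$ and $F_x=ik|k|^{-2}(G_x^\Lambda-J_x)$. Then $G_x^\Lambda=J_x+\nabla_x\cdot F_x$. Following \cite{LY}, we integrate by parts: for $\sF$-valued functions $f,g$,
\begin{equation}\label{eq:LY}
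\scp{f}{\Phi g}=\scp{f}{\hat\Phi(J)g}-\scp{\nabla f}{\hat\Phi(F)g}-\scp{f}{\hat\Phi(F)\cdot\nabla g}.
\end{equation}
The relevant norms are
\begin{equation}\label{eq:JF}
\|J_x\|\le C\kappa,\qquad\|\omega^{-1/2}F_x\|^2\le4\pi/\kappa,\qquad\|F_x\|^2\le4\pi L .
\end{equation}
Only the last one diverges with $\Lambda$, and in the first line of \eqref{eq:field} it multiplies no operator. This is the reason why the logarithm is additive.

\begin{lemma}\label{lem:LY}
Let $A,A'$ be contractions on both $L^2(\R^3)$ and $H^1(\R^3)$, let $\|v\|_{H^1}\le1$, and let $w$ be a function of $\cN_b$ with $|w|\le1$. For every $\varepsilon>0$ there is $C_\varepsilon$, depending only on $\varepsilon$, such that for all $N\ge1$ and $\Lambda\ge e$,
\[
|\scp{Ab\chi}{\Phi\,vw\chi}|+N^{-1/2}|\scp{AbP\chi}{\Phi A'bP\chi}|\le\varepsilon\ev{\T}_\chi+C_\varepsilon\ev{\cN_b+L}_\chi .
\]
\end{lemma}

\begin{proof}
Let $Y=\kappa^{-1/2}H_f^{1/2}+\sqrt L$. By \eqref{eq:field} and \eqref{eq:JF},
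\[
\|\hat\Phi(F)g\|\le C\|Yg\|,\qquad\|\hat\Phi(J)g\|\le C\kappa\|(H_f+1)^{1/2}g\| .
\]
Functions of $H_f$ commute with all particle operators. We apply \eqref{eq:LY} to both terms of the lemma. In the first, we let the field operators act on $vw\chi$ or its gradient. In the second, we let them act on a factor without gradient, and we use $\|N^{-1/2}bP\|\le1$ on that factor. Both terms are then bounded by
\[
C\|\T^{1/2}\chi\|\,\|Y\chi\|+C\kappa\|\cN_b^{1/2}\chi\|\,\|\chi\|_+ .
\]
Since $\|Y\chi\|\le\kappa^{-1/2}\|\T^{1/2}\chi\|+\sqrt L\|\chi\|$, the claim follows by choosing $\kappa$ large in terms of $\varepsilon$ and applying Young's inequality.
\end{proof}

\subsection{Proof of Lemma \ref{lem:nelson}}\label{sec:nelson}
Lemma~\ref{lem:LY} with $A=A'=1$, on the sector $\cH_N$, gives
\begin{equation}\label{eq:HL}
\pm(H_N^\Lambda-\T)\le\tfrac14\T+C(N+L).
\end{equation}
For $\Lambda<\Lambda'<\infty$, restrict $B_x$ to $|k|\le\Lambda'$ and call the resulting Weyl operator $U_{\Lambda'}$. It preserves $\cQ$. With $A_j=a(kB_{x_j})$, conjugation by $U_{\Lambda'}$ acts as
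\[
a_k\mapsto a_k-N^{-1/2}\sum_jB_{x_j}(k),\qquad-i\nabla_j\mapsto-i\nabla_j+N^{-1/2}(A_j+A_j^*).
\]
We expand and put the result in normal order. The new terms linear in the field are $-N^{-1/2}\hat\Phi((k^2+\omega)B_{x_j})$, and they cancel the interaction above $\Lambda$. The constants add up to $\|kB_0\|^2+\scp{B_0}{\omega B_0}-2\scp{G_0}{B_0}=E^\Lambda-E^{\Lambda'}$. Thus
\[
U_{\Lambda'}(H_N^{\Lambda'}+E^{\Lambda'})U_{\Lambda'}^*=H_N^\Lambda+E^\Lambda+\cR_{\Lambda'},
\]
where, with $V(x)=\int dk\,e^{ikx}(\omega B_0^2-2G_0B_0)$,
\[
\cR_{\Lambda'}=\sum_j\Big(\frac{-2i\nabla_j\cdot A_j}{\sqrt N}+\frac{A_j\cdot A_j+A_j^*\cdot A_j}N+\text{h.c.}\Big)+\frac1N\sum_{i\ne j}V(x_i-x_j).
\]
Uniformly in $\Lambda'$,
\[
\|\omega^{-1/2}kB_0\|+\|\omega^{-1/4}kB_0\|^2+\|V\|_{L^2}\le C\Lambda^{-1/2}.
\]
The first norm gives $\|A_j\Psi\|\le C\Lambda^{-1/2}\|H_f^{1/2}\Psi\|$, which controls $\nabla_j\cdot A_j$ and $A_j^*\cdot A_j$. The third controls the pair potential, by \eqref{eq:sob}. For $A_j\cdot A_j$, the Cauchy--Schwarz inequality and $2\sqrt{\omega(k)\omega(l)}\le\omega(k)+\omega(l)$ give Nelson's bound
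\[
\|a(f)a(g)\Psi\|\le\|\omega^{-1/4}f\|\,\|\omega^{-1/4}g\|\,\|(\cN_aH_f)^{1/2}\Psi\| .
\]
Moving $\cN_a^{1/2}$ to the other side of the scalar product, we obtain $\|a(f)a(g)\|_\cQ\le C\|\omega^{-1/4}f\|\|\omega^{-1/4}g\|$. Altogether,
\begin{equation}\label{eq:R}
\|\cR_{\Lambda'}\|_\cQ\le C\Lambda^{-1/2}\le C\Lambda_0^{-1/2}N^{-3}.
\end{equation}
We take $\Lambda_0$ so large that this is at most $\frac14$.

The same estimates, applied to differences, show that $\cR_{\Lambda'}$ converges in $\|\cdot\|_\cQ$ to a form $\cR$. By \eqref{eq:HL}, the forms $H_N^\Lambda+E^\Lambda+\cR_{\Lambda'}$ are closed on $\cQ\cap\cH_N$ and, after adding a constant, uniformly equivalent to $\T$. They therefore converge in the norm resolvent sense \cite[Thm.~VIII.25]{RS}. Since $U_{\Lambda'}\to U$ strongly, $H_N$ exists and $UH_NU^*=H_N^\Lambda+E^\Lambda+\cR$. The two-sided bounds follow from \eqref{eq:HL}, \eqref{eq:R} and $0\le E^\Lambda\le CL\le CN$.\qed

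\subsection{Proofs of Lemmas \ref{lem:gen} and \ref{lem:diff}}\label{sec:gen}
We begin with $\mathbb S_t$. By \eqref{eq:skg1}, $\|\phi_{\alpha_t^>}\|_{L^2}+\|\sigma_t^>\|_{L^2}\le C\Lambda^{-1/2}$. By \eqref{eq:skg2}, the time derivatives obey the same bound with a factor $\rho(t)$, and $\|\dot{\mathsf b}_t\chi\|_{H^1}\le C\rho(t)\sqrt N\|\chi\|_+$. Hence \eqref{eq:field}, \eqref{eq:sob} and \eqref{eq:XT} give
\begin{equation}\label{eq:S}
\|\mathbb S_t\|_\cQ+\rho(t)^{-1}\|\dot{\mathbb S}_t\|_\cQ\le CN\Lambda^{-1/2}\le C\Lambda_0^{-1/2}N^{-2}.
\end{equation}
We take $\Lambda_0$ so large that this is at most $\frac14$.

\begin{proof}[Proof of Lemma \ref{lem:gen}]
The operator $\mathbb A(t)-\T$ consists of $\dG_b(\phi_{\alpha_t}-\mu_t-1)$ and $\mathbb K_t[w]$ with $w\in\{1,\vartheta\}$, and for $\mathbb A=\mathbb G$ also of $P(\mathbb V_t+\mathbb S_t)P$. Apart from $\mathbb S_t$, each term is bounded by $\varepsilon\T+C_\varepsilon(\cN_b+L)$:
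\begin{itemize}
\item For the potential, this follows from \eqref{eq:sob} and \eqref{eq:skg1}.
\item For $\mathbb K_t[w]$ and the first term of $\mathbb V_t$, it is Lemma~\ref{lem:LY}, since $u_t$ and $q_t$ are uniformly bounded in and on $H^1$, respectively.
\item For the second term of $\mathbb V_t$, use $N^{-1/2}|\ev{\cN_b\hat\Phi(\sigma_t^\le)}_{P\chi}|\le C\|\cN_b^{1/2}\chi\|\|\chi\|_+$.
\end{itemize}
Together with \eqref{eq:S}, this proves \eqref{eq:gen1}.

Only $\mathbb K_t[w]$ and $\mathbb S_t$ fail to commute with $\cN_b$. We have $i[\mathbb K_t[w],\cN_b]=\mathbb K_t[-iw]$, to which Lemma~\ref{lem:LY} applies, and $\|[P\mathbb S_tP,\cN_b]\|_\cQ\le2N\|\mathbb S_t\|_\cQ\le C$. This proves \eqref{eq:gen2}.

A time derivative replaces one of $\phi_{\alpha_t},\mu_t,u_t,q_t,\sigma_t$ by its derivative. By \eqref{eq:skg2}, this multiplies each of the three bounds above by at most $C\rho(t)$. With \eqref{eq:S} we obtain \eqref{eq:gen3}.
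\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:diff}]
We have $\mathbb G-\mathbb H^\Lambda=\mathbb K_t[w]+P(\mathbb V_t+\mathbb S_t)P$ with $w=\vartheta-1$, and $|w|\le(\cN_b/N)^{1/2}$. The term $\mathbb S_t$ is covered by \eqref{eq:S}. The second term of $\mathbb V_t$ contributes at most $CN^{-1/2}\|\cN_b^{1/2}\xi\|\|(\cN+1)\eta\|$.

Let $Z=(\cN_a+1)^{1/2}$, and let $m$ be $1$ or $(\cN_b+1)^{1/2}$. Since $m$ commutes with the field operators, \eqref{eq:LY} with $\kappa=1$, \eqref{eq:JF} and the second line of \eqref{eq:field} give
\[
|\scp{f}{\Phi g}|\le C\sqrt L\,\big(\|f\|_{H^1}\|Zg\|+\|m^{-1}f\|\,\|mZg\|_{H^1}\big).
\]
Three terms remain. For the two halves of $\mathbb K_t[w]$ we take $m=1$, and for the first term of $\mathbb V_t$ we take $m=(\cN_b+1)^{1/2}$, so that $\|m^{-1}b\xi\|\le\|\xi\|$. This yields
\begin{align*}
|\scp{q_tb\xi}{\Phi\,u_tw\eta}|&\le C\sqrt{L/N}\,\|\xi\|_+\|(\cN+1)\eta\|,\\
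|\scp{u_t\xi}{\Phi\,wq_tb\eta}|&\le C\sqrt{L/N}\,\|\xi\|\,\|(\cN+1)\eta\|_+,\\
|\scp{q_tbP\xi}{\Phi\,q_tbP\eta}|&\le C\sqrt L\,\big(\|\xi\|_+\|(\cN+1)\eta\|+\|\xi\|\,\|(\cN+1)\eta\|_+\big).
\end{align*}
The last term carries the factor $N^{-1/2}$ in $\mathbb V_t$, and the lemma follows.
\end{proof}

\end{document}
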